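\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\ind}{\mathbf 1_{\mathrm{in}}}
\newcommand{\Ein}{E_{\mathrm{in}}}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{assumptiontwo}{Assumption A2}
\newtheorem*{assumptionthree}{Assumption A3}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{A short derivation of the spectrum of the zigzag process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a unimodal target and no refreshment, Bierkens and Verduyn Lunel identified the $L^2$-spectrum of the one-dimensional zigzag generator with the zero set of an entire function, and computed the resolvent and the eigenfunctions. A short proof of this theorem is given. One application of Young's inequality, in a coordinate adapted to the potential, shows that the resolvent equation is equivalent to a $2\times2$ linear system. No semigroup theory, adjoint operator or compact embedding is used, and all conditions on the second derivative of the potential are removed. The same estimate gives the spectral mapping theorem without a polynomial growth condition.
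\end{abstract}

\noindent\emph{MSC2020:} Primary 47A10; secondary 47D06, 60J25.\\
\emph{Keywords:} zigzag process, spectral theory, piecewise deterministic Markov process, weighted convolution estimate.

\section{Introduction}

The \emph{zigzag process} is a piecewise deterministic Markov process used for sampling from a density proportional to $e^{-U}$ \cite{BFR}. In one dimension and without refreshment, a particle at position $x$ moves with velocity $\theta\in\{-1,+1\}$ and reverses direction at rate $\max(\theta U'(x),0)$. If the \emph{potential} $U$ has a single well at the origin, the particle turns only while moving outwards, and it crosses the origin between any two turns.

Convergence to equilibrium in $L^2$ has been studied from several directions. Bounds on the rate are obtained in \cite{ADNR,LW} by hypocoercivity methods. On the circle, the spectrum is computed in \cite{MM} for a uniform target, and the small eigenvalues at low temperature are analysed in \cite{GN,LMN}. On the real line, the main theorem of Bierkens and Verduyn Lunel \cite[Theorem 4.4]{BVL} states that the spectrum of the generator $L$ consists of eigenvalues, and that these are the zeros of an explicit entire function $Z$. It also provides the resolvent, the eigenfunctions and an orthogonality relation.

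The proof in \cite{BVL}, which is the only one we know of, uses variation of constants to find necessary conditions on a solution of $(\gamma-L)f=h$. This shows that zeros of $Z$ belong to the spectrum and that eigenvalues are zeros of $Z$. The two inclusions are joined by compactness of the resolvent, and most of the work lies there. It requires the construction of the semigroup, the identification of the domain of $L$ with a weighted Sobolev space, and an embedding theorem from \cite{LB}.

In this paper we prove directly that the necessary conditions are sufficient. The obstacle is that the switching rate is unbounded. We show that the inverse of the transport part of $\gamma-L$ gains a full factor $1+|U'|$ between weighted $L^2$ spaces, for every $\gamma\in\C$, and this absorbs the switching rate. In the coordinate $\Phi(x)=\int_0^x(1+|U'|)$ the required estimate is Young's inequality for the kernel $e^{-|z|/4}$.

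The function $Z$, the explicit formulas and the $2\times2$ system behind them are due to \cite{BVL}. Young's inequality also appears in \cite[Lemma A.7]{BVL}, in the original coordinate, under a polynomial growth condition and without a gain of weight. Separating the motion before the first jump is standard for piecewise deterministic processes \cite{Davis}. Our estimate is a weighted inequality of Hardy type, cf.\ \cite{Muckenhoupt}, and measuring distance by the local rate of decay is familiar from Agmon's work \cite{Agmon}. What we contribute is the observation that this one estimate can replace the functional analysis in \cite{BVL}. No result of that paper is used below.

Section~\ref{sec:notation} fixes the setting. Section~\ref{sec:transport} contains the weighted estimate (Lemma~\ref{lem:transport}). In Section~\ref{sec:spectrum} we deduce the main theorem (Theorem~\ref{thm:spectrum}), and afterwards, as by-products, the spectral gap and the spectral mapping theorem. The two proofs are compared in Section~\ref{sec:discussion}.

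\section{Notation and assumptions}
\label{sec:notation}

\subsection{Notation}

Let $U\in C^1(\R)$ be real valued and let $E=\R\times\{-1,+1\}$. For $f:E\to\C$ put $f^\theta=f(\cdot,\theta)$ and $Ff(x,\theta)=f(x,-\theta)$. The measure $\mu$ on $E$ has density $e^{-U}$ on each copy of $\R$. The norm and inner product of $L^2(\mu)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$, the latter being linear in its first argument. Functions in $W^{1,2}_\loc(E)$ are identified with their locally absolutely continuous versions.

With $\lambda(x,\theta)=\max(\theta U'(x),0)$, the \emph{zigzag generator} without refreshment is defined, as in \cite{BVL}, by
\[
Lf=\theta\partial_xf+\lambda(Ff-f),\qquad
\mathcal D(L)=\{f\in L^2(\mu)\cap W^{1,2}_\loc(E):Lf\in L^2(\mu)\}.
\]
The resolvent set $\rho(L)$ consists of those $\gamma\in\C$ for which $\gamma-L:\mathcal D(L)\to L^2(\mu)$ is bijective with bounded inverse. Its complement is $\sigma(L)$, and $\sigma_p(L)$ is the set of eigenvalues.

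We use the weight $w=1+|U'|$ and the spaces $\mathcal H_j=L^2(w^j\mu)$, $j=\pm1$, with norms $\|\cdot\|_j$. Since $w\ge1$ and $0\le\lambda\le w$,
\begin{equation}\label{eq:norms}
\|f\|_{-1}\le\|f\|\le\|f\|_1
\qquad\text{and}\qquad
\|\lambda Ff\|_{-1}\le\|f\|_1 .
\end{equation}

\subsection{Assumptions on the potential}

The following two assumptions are in force throughout. We keep their labels from \cite{BVL}.

\begin{assumptiontwo}
$U'(x)\to\pm\infty$ as $x\to\pm\infty$.
\end{assumptiontwo}

\begin{assumptionthree}
$U(0)=0$ and $xU'(x)\ge0$ for all $x\in\R$.
\end{assumptionthree}

Let $\Ein=\{(x,\theta):\theta x\le0\}$ be the set of \emph{incoming} states, with indicator function $\ind$. By A3, $\lambda=0$ on $\Ein$ and $\lambda=|U'|$ elsewhere. In particular,
\begin{equation}\label{eq:incoming}
f=v\ \text{ on }\Ein\quad\Longrightarrow\quad\lambda Ff=\lambda Fv\ \text{ on }E.
\end{equation}

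Theorem 4.4 of \cite{BVL} also assumes a condition A1, which includes $U\in C^2(\R)$ and $m\le U''\le\delta|U'|^2+M$ for some constants $m$, $M$ and $\delta<1$. The spectral mapping theorem of \cite{BVL} further assumes a condition A4, which forces $U$ to grow at least like $|x|^p$ for some $p>1$. We need neither.

\begin{example}
The potentials $|x|^p$ with $1<p<2$ and $\int_0^x s(2+\sin s^4)\,ds$ violate A1, and $|x|\log(1+|x|)$ violates A4. All of them satisfy A2 and A3.
\end{example}

\section{The transport equation in $L^2(\mu)$}
\label{sec:transport}

We first leave out the term $\lambda Ff$ in $L$ and consider, for $\gamma\in\C$, the equation
\begin{equation}\label{eq:transport}
(\gamma-\theta\partial_x+\lambda)f=g .
\end{equation}
Define $p_\gamma(x,\theta)=e^{\gamma\theta x}$ on $\Ein$ and $p_\gamma(x,\theta)=e^{\gamma\theta x+U(x)}$ elsewhere. Then $p_\gamma(0,\theta)=1$ and $\theta\partial_xp_\gamma=(\gamma+\lambda)p_\gamma$, so that \eqref{eq:transport} is equivalent to
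\begin{equation}\label{eq:factor}
-\theta\partial_x(f/p_\gamma)=g/p_\gamma .
\end{equation}
The natural candidate for a solution is therefore
\begin{equation}\label{eq:G}
G_\gamma g(x,\theta):=p_\gamma(x,\theta)\int_0^\infty (g/p_\gamma)(x+\theta t,\theta)\,dt .
\end{equation}

\begin{lemma}[Weighted estimate]\label{lem:transport}
For every $a\in\R$ there is a constant $C$ such that the following holds whenever $\Re\gamma\ge a$ and $g\in\mathcal H_{-1}$.
\begin{itemize}
\item[(i)] The integral \eqref{eq:G} converges absolutely at every point of $E$, and
\[
\|G_\gamma g\|_1\le C\|g\|_{-1},\qquad
|G_\gamma g(0,\pm1)|\le C\|g\|_{-1},\qquad
\|\ind p_\gamma\|_1\le C .
\]
\item[(ii)] $G_\gamma g$ is the unique solution of \eqref{eq:transport} in $L^2(\mu)\cap W^{1,2}_\loc(E)$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $\theta$, and let $q=|p_\gamma^\theta|e^{-U/2}$ and $\Phi(x)=\int_0^xw(s)\,ds$. Note that $\Phi$ is an increasing $C^1$ diffeomorphism of $\R$. Because $\lambda-\frac12\theta U'=\frac12|U'|$, we have
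\[
\theta(\log q)'=\Re\gamma+\tfrac12|U'|\ge\tfrac14\Phi'-b,
\qquad b:=\max\bigl(\tfrac14-a-\tfrac14|U'|,\,0\bigr).
\]
The continuous function $b$ has compact support by A2. Integrating, we find with $c=\exp\int_\R b$ that
\begin{equation}\label{eq:kernel}
q(x)/q(y)\le c\,e^{-|\Phi(x)-\Phi(y)|/4}\qquad\text{whenever }\theta x\le\theta y .
\end{equation}

(i) Define $u$ by $u\circ\Phi=|g^\theta|e^{-U/2}/w$. As $d\Phi=w\,dx$, we have $\|u\|_{L^2(\R)}\le\|g\|_{-1}$. By \eqref{eq:kernel} and the substitution $z=\Phi(y)$,
\[
e^{-U(x)/2}|G_\gamma g(x,\theta)|
\le\int_{\theta y\ge\theta x}\frac{q(x)}{q(y)}\,|g^\theta(y)|e^{-U(y)/2}\,dy
\le c\int_\R e^{-|\Phi(x)-z|/4}u(z)\,dz .
\]
By Cauchy--Schwarz the right-hand side is at most $2c\|g\|_{-1}$. This proves absolute convergence and the second bound. By Young's inequality the norm of the right-hand side in $L^2(d\Phi)$ is at most $8c\|g\|_{-1}$, which proves the first bound. For the third, take $y=0$ in \eqref{eq:kernel} to obtain $\int_{\theta x\le0}q^2\,d\Phi\le2c^2$.

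(ii) Since $g$ is locally square integrable, $G_\gamma g$ lies in $W^{1,2}_\loc(E)$ and solves \eqref{eq:factor}. It lies in $L^2(\mu)$ by (i). The $\theta$-components of two solutions differ by a constant multiple of $p_\gamma^\theta$. Taking $x=0$ in \eqref{eq:kernel} gives $q\ge1/c$ on a half-line, so $p_\gamma^\theta\notin L^2(e^{-U}dx)$ and the multiple is zero.
\end{proof}

\section{The spectrum of the zigzag generator}
\label{sec:spectrum}

For $\gamma\in\C$, $\theta=\pm1$ and $h\in L^2(\mu)$ define
\begin{align}
\psi^\theta(\gamma)&:=\int_0^\infty|U'(\theta s)|\,e^{-2\gamma s-U(\theta s)}\,ds,\label{eq:psi}\\
K^\theta(\gamma)h&:=\int_0^\infty e^{-\gamma s-U(\theta s)}
\Bigl[h^\theta(\theta s)+|U'(\theta s)|\,e^{-\gamma s}\int_0^se^{\gamma\eta}h^{-\theta}(\theta\eta)\,d\eta\Bigr]ds.\label{eq:K}
\end{align}
Convergence of these integrals is shown in the proof below. Write $K(\gamma)h$ for the column vector with entries $K^+(\gamma)h$ and $K^-(\gamma)h$, and set
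\[
Z(\gamma):=1-\psi^+(\gamma)\psi^-(\gamma),\qquad
\Sigma:=\{\gamma\in\C:Z(\gamma)=0\}.
\]
The next result is \cite[Theorem 4.4]{BVL} without Assumption A1. The formulas are the same as in that paper, written in terms of $r=|x|$ so that both velocities can be treated at once.

\begin{theorem}[Spectrum, resolvent and eigenfunctions]\label{thm:spectrum}
Under Assumptions A2 and A3 we have $\sigma(L)=\sigma_p(L)=\Sigma$, and $K(\gamma):L^2(\mu)\to\C^2$ is bounded for every $\gamma\in\C$. Moreover:
\begin{itemize}
\item[(i)] Let $\gamma\in\rho(L)$, $h\in L^2(\mu)$ and
\begin{equation}\label{eq:k}
\begin{pmatrix}k^+\\k^-\end{pmatrix}
=\frac1{Z(\gamma)}\begin{pmatrix}1&\psi^+(\gamma)\\\psi^-(\gamma)&1\end{pmatrix}K(\gamma)h .
\end{equation}
Then $f=(\gamma-L)^{-1}h$ is given, for $r\ge0$ and $\theta=\pm1$, by
\begin{align}
f^\theta(-\theta r)&=e^{-\gamma r}\Bigl(k^\theta+\int_0^re^{\gamma s}h^\theta(-\theta s)\,ds\Bigr),\label{eq:in}\\
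f^\theta(\theta r)&=e^{\gamma r+U(\theta r)}\Bigl(k^\theta-\int_0^re^{-\gamma s-U(\theta s)}
\bigl[h^\theta(\theta s)+|U'(\theta s)|f^{-\theta}(\theta s)\bigr]ds\Bigr),\label{eq:out}
\end{align}
where $f^{-\theta}(\theta s)$ in \eqref{eq:out} is to be substituted from \eqref{eq:in}.
\item[(ii)] For $\gamma\in\Sigma$ the eigenspace has dimension one. With $(k^+,k^-)=(\psi^+(\gamma),1)$, it is spanned by the function $f_\gamma\in\mathcal D(L)$ given for $r\ge0$ by
\[
f_\gamma^\theta(-\theta r)=k^\theta e^{-\gamma r},\qquad
f_\gamma^\theta(\theta r)=k^{-\theta}e^{\gamma r+U(\theta r)}\int_r^\infty|U'(\theta s)|\,e^{-2\gamma s-U(\theta s)}\,ds .
\]
\item[(iii)] If $f_1,f_2$ are eigenfunctions with eigenvalues $\gamma_1,\gamma_2$ and $\gamma_1\ne\overline{\gamma_2}$, then $\langle Ff_1,f_2\rangle=0$.
\end{itemize}
\end{theorem}

\begin{proof}
Fix $a\in\R$, $\gamma$ with $\Re\gamma\ge a$, and $h\in L^2(\mu)$. Constants $C$ depend only on $a$ and $U$. For $k=(k^+,k^-)\in\C^2$ define
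\[
v_k:=k^\theta\ind p_\gamma+G_\gamma(\ind h),\qquad
S_k:=G_\gamma(h+\lambda Fv_k).
\]
By Lemma~\ref{lem:transport}(i) and \eqref{eq:norms} we have $v_k\in\mathcal H_1$, hence $h+\lambda Fv_k\in\mathcal H_{-1}$. Thus $S_k$ is well defined, and
\begin{equation}\label{eq:bound}
\|S_k\|+|S_k(0,\pm1)|\le C(|k|+\|h\|).
\end{equation}
On $\Ein$ the function $v_k$ equals the right-hand side of \eqref{eq:in}. It is the unique solution there of the initial value problem
\begin{equation}\label{eq:ivp}
(\gamma-\theta\partial_x)v=h,\qquad v(0,\theta)=k^\theta .
\end{equation}
Inserting this expression in \eqref{eq:G} at $x=0$ gives
\begin{equation}\label{eq:origin}
S_k(0,\theta)=\psi^\theta(\gamma)k^{-\theta}+K^\theta(\gamma)h .
\end{equation}
The cases $h=0$ and $k=0$ show that the integrals \eqref{eq:psi} and \eqref{eq:K} converge absolutely, with $|\psi^\theta(\gamma)|\le C$ and $\|K(\gamma)\|\le C$.

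\medskip
\emph{Claim: The solutions $f\in\mathcal D(L)$ of $(\gamma-L)f=h$ are exactly the functions $S_k$ for which}
\begin{equation}\label{eq:system}
\begin{pmatrix}1&-\psi^+(\gamma)\\-\psi^-(\gamma)&1\end{pmatrix}
\begin{pmatrix}k^+\\k^-\end{pmatrix}=K(\gamma)h .
\end{equation}

\emph{Proof of claim.}
By \eqref{eq:origin}, the system \eqref{eq:system} says that $S_k(0,\theta)=k^\theta$ for both $\theta$. The equation $(\gamma-L)f=h$ reads
\begin{equation}\label{eq:split}
(\gamma-\theta\partial_x+\lambda)f=h+\lambda Ff .
\end{equation}
Let $f\in\mathcal D(L)$ be a solution and put $k^\theta=f(0,\theta)$. On $\Ein$ we have $\lambda=0$, so $f$ solves \eqref{eq:ivp} and equals $v_k$ there. Hence $\lambda Ff=\lambda Fv_k$ by \eqref{eq:incoming}, and Lemma~\ref{lem:transport}(ii) gives $f=S_k$. In particular \eqref{eq:system} holds.

Conversely, let $k$ satisfy \eqref{eq:system} and put $f=S_k\in L^2(\mu)\cap W^{1,2}_\loc(E)$. Then $f(0,\theta)=k^\theta$ and $(\gamma-\theta\partial_x+\lambda)f=h+\lambda Fv_k$. Again $f$ solves \eqref{eq:ivp} on $\Ein$, so $\lambda Ff=\lambda Fv_k$ and \eqref{eq:split} holds. Since $Lf=\gamma f-h\in L^2(\mu)$, we have $f\in\mathcal D(L)$. This proves the claim.

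\medskip
The determinant of \eqref{eq:system} is $Z(\gamma)$. If $Z(\gamma)\ne0$, then \eqref{eq:k} is the unique solution. By the claim $\gamma-L$ is bijective, and by \eqref{eq:bound}
\begin{equation}\label{eq:resolvent-bound}
\|(\gamma-L)^{-1}\|\le C\bigl(1+|Z(\gamma)|^{-1}\bigr).
\end{equation}
Formula \eqref{eq:in} is the identity $f=v_k$ on $\Ein$, and \eqref{eq:out} follows by integrating \eqref{eq:factor}, with $g=h+\lambda Ff$, from $0$ to $\theta r$.

If $Z(\gamma)=0$, take $h=0$. The solutions of \eqref{eq:system} are then the multiples of $k=(\psi^+(\gamma),1)$. By the claim the kernel of $\gamma-L$ is spanned by $S_k$, which is nonzero because $S_k(0,-1)=1$. It equals $v_k$ on $\Ein$ and is given by \eqref{eq:G} elsewhere, so $S_k=f_\gamma$. This proves $\sigma(L)=\sigma_p(L)=\Sigma$, (i) and (ii).

For (iii) we use the classical Wronskian argument. The eigenvalue equation for $f_j$ is the system
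\[
\partial_x\begin{pmatrix}f_j^+\\f_j^-\end{pmatrix}
=\begin{pmatrix}\gamma_j+\lambda^+&-\lambda^+\\\lambda^-&-\gamma_j-\lambda^-\end{pmatrix}
\begin{pmatrix}f_j^+\\f_j^-\end{pmatrix},
\]
whose matrix has trace $\lambda^+-\lambda^-=U'$. Hence $W=\bigl(f_1^+\overline{f_2^-}-f_1^-\overline{f_2^+}\bigr)e^{-U}$ satisfies
\[
W'=(\gamma_1-\overline{\gamma_2})\bigl(f_1^+\overline{f_2^-}+f_1^-\overline{f_2^+}\bigr)e^{-U}.
\]
Both $W$ and $W'$ are integrable over $\R$, so $0=\int_\R W'=(\gamma_1-\overline{\gamma_2})\langle Ff_1,f_2\rangle$.
\end{proof}

The proof of the main theorem is now complete. In the rest of this section we recover \cite[Theorems 4.11 and 4.13]{BVL} under A2 and A3 alone. The arguments follow the outline in \cite{BVL}, but the resolvent estimate that they require is already available in \eqref{eq:resolvent-bound}.

\subsection{Spectral gap}

\begin{corollary}\label{cor:gap}
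The only eigenvalue of $L$ with $\Re\gamma\ge0$ is $0$, and each half-plane $\Re\gamma\ge a$ contains finitely many eigenvalues. In particular $\inf\{-\Re\gamma:\gamma\in\sigma(L),\ \gamma\ne0\}>0$.
\end{corollary}

\begin{proof}
The function $\varphi(s)=|U'(\theta s)|e^{-U(\theta s)}$ is the derivative of $1-e^{-U(\theta s)}$, so it is a probability density on $(0,\infty)$. Its Laplace transform at $2\gamma$ is $\psi^\theta(\gamma)$. Therefore $\psi^\theta(0)=1$, and $|\psi^\theta(\gamma)|<1$ if $\Re\gamma\ge0$ and $\gamma\ne0$. This gives the first statement.

The transform converges absolutely for all $\gamma$, so $Z$ is entire. As $\alpha$ ranges over a compact interval, the functions $e^{-2\alpha s}\varphi(s)$ form a compact subset of $L^1(0,\infty)$. By the Riemann--Lebesgue lemma,
\begin{equation}\label{eq:RL}
Z(\gamma)\to1\quad\text{as }|\Im\gamma|\to\infty,\quad\text{uniformly for bounded }\Re\gamma .
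\end{equation}
The zeros of $Z$ with $a\le\Re\gamma\le0$ thus form a bounded set, which must be finite.
\end{proof}

\subsection{Spectral mapping}

Here we use two standard results on operators in a Hilbert space. By the Lumer--Phillips theorem \cite[Theorem II.3.15]{EN}, a densely defined operator $A$ with $\Re\langle Af,f\rangle\le0$ on its domain and $1-A$ surjective generates a strongly continuous contraction semigroup. By the Gearhart--Pr\"uss theorem \cite{Gearhart,Pruss}, for $t>0$ a number $\eta\ne0$ belongs to $\rho(e^{tA})$ if and only if the set $\Gamma_\eta=\{\gamma:e^{\gamma t}=\eta\}$ lies in $\rho(A)$ and $\|(\gamma-A)^{-1}\|$ is bounded on it.

\begin{theorem}\label{thm:mapping}
Under Assumptions A2 and A3, $L$ generates a strongly continuous contraction semigroup $(P(t))_{t\ge0}$ on $L^2(\mu)$, and for $t>0$
\[
\sigma(P(t))\setminus\{0\}=\sigma_p(P(t))\setminus\{0\}=\{e^{\gamma t}:\gamma\in\Sigma\}.
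\]
\end{theorem}

\begin{proof}
For $f\in\mathcal D(L)$ put $Q=(|f^+|^2-|f^-|^2)e^{-U}$. Using $\lambda^+-\lambda^-=U'$ and $\lambda^++\lambda^-=|U'|$, we compute
\[
2\Re\sum_{\theta=\pm1}(Lf)^\theta\,\overline{f^\theta}\,e^{-U}=Q'-|U'|\,|f^+-f^-|^2e^{-U}\le Q' .
\]
Since $Q$ is integrable, it tends to zero along some sequences $x_n\to-\infty$ and $y_n\to\infty$. Integration over $[x_n,y_n]$ gives $\Re\langle Lf,f\rangle\le0$ in the limit. The domain of $L$ contains $C_c^\infty(E)$, and $1\in\rho(L)$ by Corollary~\ref{cor:gap}. Hence $L$ generates a contraction semigroup.

If $\gamma\in\Sigma$, then $P(t)f_\gamma=e^{\gamma t}f_\gamma$. If $\eta\ne0$ is not of the form $e^{\gamma t}$ with $\gamma\in\Sigma$, then $Z$ has no zero on $\Gamma_\eta$. This set is an arithmetic progression on a vertical line, so $1/Z$ is bounded on it by \eqref{eq:RL}. By \eqref{eq:resolvent-bound} the resolvent is bounded on $\Gamma_\eta$, and therefore $\eta\in\rho(P(t))$.
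\end{proof}

\section{Discussion}
\label{sec:discussion}

The proof of \cite[Theorem 4.4]{BVL} depends on closedness, a core, dissipativity and the adjoint of $L$ (Lemmas 3.1--3.5 and A.1 there), and on the generation theorem (Theorem 3.6). It also depends on weighted Sobolev estimates and a compact embedding (Lemmas 3.7, 3.8 and A.3), on compactness of the resolvent (Theorem 3.9 and Corollary 4.1), and on separate convergence estimates for the integrals (Lemma A.4). In the proof of Theorem~\ref{thm:spectrum}, Lemma~\ref{lem:transport} and the Wronskian identity take the place of all of these. The tools that remain are an integrating factor and the inequalities of Cauchy--Schwarz and Young.

The second derivative of $U$ enters \cite{BVL} through the identity $\mathcal D(L)=W^{1,2}(\mu)$, which requires $\partial_xf$ and $\lambda(Ff-f)$ to lie in $L^2(\mu)$ separately. That identity is not part of the theorem, and we do not claim it under our weaker assumptions. For the spectrum it is enough that $\lambda Ff\in\mathcal H_{-1}$, since $G_\gamma$ maps this larger space back into $\mathcal H_1$.

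\end{document}
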